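# THE OPTIMAL DECAY RATE IN SAMPLED-DATA CONTROL OF FRACTIONAL-ORDER CHUA'S SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how fast the fractional-order Chua's system can be stabilized through a zero-order hold. For every order $0<q<1$ and every sampling period below an explicit bound, global stabilization with decay $e^{-w(t)}$ is possible if and only if $\int_1^\infty w(t)t^{-3/2}\,dt<\infty$. In particular, the decay $\exp(-t^\theta)$ is attainable exactly when $\theta<1/2$. The negative part holds for all sampling periods and all controllers. An example shows that the result covers the circuit and the sampling period used by Petráš.

## 1 Introduction

Fractional-order systems usually approach an equilibrium slowly, because their memory fades like a power of time. They can also be chaotic with total order below three, as Hartley *et al.* [1] observed for Chua's system.

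Yang and Chua [2] controlled the classical Chua's circuit by sampled data. Petráš [3] applied their scheme to the system of total order $2.9$ and showed a simulated trajectory tending to the origin. He left the stability analysis for further work.

Several later works treat sampled-data control of fractional-order systems. In work [4], the memory of fractional integrators is compensated at the sampling instants and asymptotic consensus is proved. Work [5] gives stability conditions for fuzzy models by Lyapunov functionals. Work [6] treats finite-horizon optimal control with constraints between the samples.

The standard notion of convergence speed for nonlinear fractional systems is Mittag-Leffler stability, which is algebraic. Cong, Tuan and Trinh [7] proved that no nonzero solution of a Lipschitz Caputo system of order $q$ is $O(t^{-p})$ with $p>q$. Lü and Zuazua [8] proved that linear fractional systems cannot be brought to rest by a control that is then switched off. Neither result applies to the model of [3], where the input is added outside the fractional operator and may act for all time. As far as we know, no decay faster than a power has been obtained for this model, and no limit on its decay has been proved.

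This paper finds the exact limit and a digital controller that attains every rate below it. We also prove that the controller of [3] never gives a nonzero solution decaying faster than all powers.

The approach is to study the moments of the signal under the fractional derivative. A held input permits fast decay only if all these moments vanish, so the limit comes from Carleman's criterion for the Stieltjes moment problem [9]. The controller cancels the moments with a kernel built from an infinite product of the type used by Ingham [10]. Stability follows from a small-gain argument in weighted supremum norms. Such norms are also used in [7].

## 2 Fractional Calculus

### 2.1 Definitions

Throughout, $0<q<1$. Functions of time are extended by zero to $t<0$, and $*$ denotes convolution. With $\gamma(t)=t^{q-1}/\Gamma(q)$ for $t>0$, the Riemann–Liouville integral and derivative are [11]
$$I^qg=\gamma*g,\qquad {}_0D_t^{1-q}g=\frac{d}{dt}I^qg .$$
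We write $\Delta_\delta g(t)=g(t)-g(t-\delta)$. For a positive weight $\omega$ we put $\|g\|_\omega=\sup_{t\ge0}\omega(t)|g(t)|$, and we use the same symbol for the induced operator norm on continuous functions. The letter $C$ denotes constants that may change from line to line.

A function is *rapidly decreasing* if it is $O(t^{-n})$ for every $n$. Its moments and absolute moments are
$$\mu_n(g)=\int_0^\infty t^ng(t)\,dt,\qquad m_n(g)=\int_0^\infty t^n|g(t)|\,dt .$$

A *rate* is a continuous nondecreasing function $w\ge0$ on $[0,\infty)$ such that $w(e^s)$ is convex for large $s$. We put
$$\mathcal I(w)=\int_1^\infty \frac{w(t)}{t^{3/2}}\,dt .$$

### 2.2 Moments and the Tail of a Fractional Integral

Let $c_0=1$ and $c_j=(1-q)(2-q)\cdots(j-q)/j!$. Then $0<c_j\le1$.

**Lemma 1.** *If $g$ is continuous and rapidly decreasing, then for $t>0$ and $n\ge1$*
$$\Big|I^qg(t)-\gamma(t)\sum_{j<n}\frac{c_j\mu_j(g)}{t^{j}}\Big|\le 2\gamma(t)\Big(\frac2t\Big)^n m_n(g)+\frac{t^q}{\Gamma(1+q)}\sup_{s\ge t/2}|g(s)| .$$

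*Proof.* For $0\le s\le t/2$ we have $\gamma(t-s)=\gamma(t)\sum_jc_j(s/t)^j$, and the terms with $j\ge n$ sum to at most $2\gamma(t)(s/t)^n$. For $s\ge t/2$ the terms with $j<n$ sum to at most $2\gamma(t)(2s/t)^n$. Integrating these bounds against $|g|$ gives the first term on the right. The second term bounds $\int_{t/2}^t\gamma(t-s)|g(s)|\,ds$. ∎

The next lemma is a form of Carleman's theorem [9]. We include the proof.

**Lemma 2.** *Let $w$ be a rate with $\mathcal I(w)=\infty$. Then $e^{-w}$ is rapidly decreasing. If $g$ is continuous, $|g|\le Ce^{-w}$ and all moments of $g$ vanish, then $g\equiv0$.*

*Proof.* The slopes of $w(e^s)$ tend to infinity, since otherwise $w=O(\log t)$ and $\mathcal I(w)<\infty$. This gives the first claim.

Let the convexity hold for $e^s\ge t_0\ge1$. For large $\rho$, let $\vartheta\ge2$ be a slope at $s=\log\rho$ and put $n=\lfloor\vartheta\rfloor-2$. Since $w(t)\ge w(\rho)+\vartheta\log(t/\rho)$ for $t\ge t_0$,
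$$m_n(g)\le C\sup_{t\ge t_0}t^{\vartheta}e^{-w(t)}\le C\rho^{\,n+3}e^{-w(\rho)},$$
with $C$ independent of $\rho$.

The function $F(z)=\int_0^\infty g(t)(t+z^2)^{-1}dt$ is analytic for $\operatorname{Re}z>0$. For $\operatorname{Re}z\ge1$ we have $|t+z^2|=|z+i\sqrt t|\,|z-i\sqrt t|\ge1$, so $F$ is bounded there. Expanding $(t+z^2)^{-1}$ to order $n$ in $t/z^2$ and using the vanishing moments gives $|F(z)|\le m_n(g)|z|^{-2n}$. With $\rho=|z|^2$ this yields $|F(z)|\le C|z|^6e^{-w(|z|^2)}$ for large $|z|$. Therefore
$$\int_{-\infty}^\infty\frac{\log|F(1+is)|}{1+s^2}\,ds=-\infty .$$
For a bounded analytic function in a half-plane this is possible only if $F\equiv0$ [12, Ch. III]. The Stieltjes inversion formula gives $g\equiv0$. ∎

### 2.3 A Kernel with Vanishing Moments

We use weights given by infinite products
$$W(t)=\prod_{j\ge1}\Big(1+\frac t{\tau_j}\Big),\qquad \tau_j>0,\qquad \sum_j\tau_j^{-1/2}<\infty. \tag{1}$$
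Such a weight is a power series with positive coefficients, so it grows faster than every power. It satisfies $W(t+s)\le W(t)W(s)$ and $W(t)\le e^{Ct}$.

**Lemma 3.** *Let $w$ be a rate with $\mathcal I(w)<\infty$. There are a weight (1) and a function $\psi\in C^1(\mathbb R)$, zero for $t\le1$, such that:*

*(a) $e^{w(t)}\le C_NW(t/N)$ for every $N\ge1$;*

*(b) $\mu_0(\psi)=1$, $\mu_n(\psi)=0$ for $n\ge1$, and $|\psi(t)|+|\psi'(t)|\le Ct^{-4}/W(4t)$;*

*(c) the function $\Theta=\gamma-\gamma*\psi$ satisfies $\int_{1/2}^\infty|\Theta'(t)|W(t)\,dt<\infty$.*

*Proof.* (a) After adding $\log(1+t)$ we may assume that $w$ is unbounded. Let $t_j=\min\{t\ge1:w(t)\ge j\}$. For $t\ge1$, exactly $\lfloor w(t)\rfloor$ of these points lie in $[1,t]$. Hence $\sum_jt_j^{-1/2}\le\mathcal I(w)/2$.

Choose $M_j\to\infty$ so slowly that $\sum_j(M_j/t_j)^{1/2}<\infty$, and put $\tau_j=t_j/M_j$. If $t_j\le t$ and $M_j\ge2N$, the $j$th factor of $W(t/N)$ is at least $3$. Only finitely many $j$ have $M_j<2N$, and (a) follows.

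(b) Let $(\nu_j)$ consist of four ones followed by the numbers $(24/\tau_j)^{1/2}$. Put $S=\sum_j\nu_j<\infty$ and
$$\Psi(z)=\prod_j\Big(\frac{\sin\nu_jz}{\nu_jz}\Big)^2,\qquad E(z)=e^{2iSz}\Psi(z)=\prod_j\Big(\frac{e^{2i\nu_jz}-1}{2i\nu_jz}\Big)^2 .$$
For $\operatorname{Im}z\ge0$ the $j$th factor of $E$ has modulus at most $\min(1,|\nu_jz|^{-2})$. Thus $E$ decreases faster than every power in the closed upper half-plane. Also $E(i)>0$. For every polynomial $P$, the residue theorem gives
$$\int_{-\infty}^\infty P(1+x^2)\,\frac{x^2E(x)}{1+x^2}\,dx=-\pi E(i)P(0).$$
We discard the odd part of the integrand and substitute $t=1+x^2$. This shows that $\int P\psi_0\,dt=P(0)$ for the continuous function
$$\psi_0(t)=-\frac{\sqrt{t-1}\,\cos(2S\sqrt{t-1})\,\Psi(\sqrt{t-1})}{\pi E(i)\,t}\quad(t\ge1),$$
extended by zero to $t<1$. The elementary inequality $(\sin x/x)^2\le(1+x^2/3)^{-1}$ gives $|\psi_0(t)|\le Ct^{-4}/W(8t)$.

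Now define
$$\psi(t)=\int_1^2\psi_0(t/s)\,\frac{ds}{s}=\int_{t/2}^t\psi_0(s)\,\frac{ds}s .$$
The first formula gives the moments of $\psi$. The second gives $\psi'(t)=(\psi_0(t)-\psi_0(t/2))/t$ and the bounds.

(c) We have $\Theta'=\gamma'-I^q\psi'$. The only nonzero moment of $\psi'$ is $\mu_1(\psi')=-1$. Hence, in Lemma 1 for $\psi'$ with $n+2$ terms, the subtracted sum equals $\gamma'(t)$ for every $n\ge0$.

Write $W(t)=\sum_na_nt^n$. By (b), $m_{n+2}(\psi')\le C/(4^na_n)$. Lemma 1 therefore gives
$$|\Theta'(t)|\le \frac{Ct^{q-3}}{a_n(2t)^n}+\frac{Ct^{q-4}}{W(2t)}$$
with $C$ independent of $n$. Since $W(t)\le2\max_na_n(2t)^n$, we obtain $|\Theta'(t)|\le Ct^{q-3}/W(t)$ for $t\ge1/2$. ∎

### 2.4 Some Properties of Increments

For a large time scale $N$ put
$$\omega_N(t)=(1+t/N)^{2-q},\qquad W_N(t)=W(t/N),\qquad Jg=\psi_N*g,$$
where $\psi_N(t)=\psi(t/N)/N$. The filter $J$ has dead time $N$. Given $T>0$, let $\Lambda$ denote piecewise linear interpolation at the points $kT$, $k\in\mathbb Z$.

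Both weights are submultiplicative. Hence convolution with a kernel $p$ has norm at most $\int|p|\,\omega_N$ and $\int|p|\,W_N$, respectively. If $p$ decreases exponentially, both integrals tend to $\|p\|_{L^1}$ as $N\to\infty$.

**Lemma 4.** *Let $\kappa_\delta=2\delta^q/\Gamma(1+q)$. Then $\|\Delta_\delta I^q\|_\infty\le\kappa_\delta$. Moreover, as $N\to\infty$, uniformly for $0<\delta\le3T$:*

*(a) $\|\Delta_\delta I^q\|_{\omega_N}\le\kappa_\delta+o(1)$;*

*(b) $\|\Delta_\delta I^q(1-J)\|_{W_N}\le\kappa_\delta+O(N^{q-1})$;*

*(c) $\|\Delta_\delta I^qJ\|_\infty=O(N^{q-1})$;*

*(d) $(1-\Lambda)J$ has norm $O(1/N)$ in both $\|\cdot\|_\infty$ and $\|\cdot\|_{W_N}$.*

*Proof.* The kernel of $\Delta_\delta I^q$ is $\Delta_\delta\gamma$. It is positive on $(0,\delta)$ and negative afterwards, and direct integration gives $\int|\Delta_\delta\gamma|=\kappa_\delta$. Also $|\Delta_\delta\gamma(s)|\le Cs^{q-2}$ for $s\ge6T$.

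(a) For $\varepsilon>0$ and $0\le s\le t$ we have $\omega_N(t)\le(1+\varepsilon)\omega_N(t-s)+C_\varepsilon(s/N)^{2-q}$. So the norm is at most
$$(1+\varepsilon)\kappa_\delta+C_\varepsilon N^{q-2}\sup_t\int_0^t\frac{|\Delta_\delta\gamma(s)|\,s^{2-q}}{\omega_N(t-s)}\,ds .$$
The integral is at most $C+C\int_0^\infty\omega_N^{-1}=O(N)$. Let $N\to\infty$ and then $\varepsilon\to0$.

(b) The kernel is $\Delta_\delta\Theta_N$, where $\Theta_N(s)=N^{q-1}\Theta(s/N)$. For $s\le N$ it equals $\Delta_\delta\gamma$, and $W_N(s)\le1+Cs/N$. This range contributes $\kappa_\delta+O(N^{q-1})$. For $N\ge6T$, the range $s\ge N$ contributes at most
$$\delta\,W(1)\,N^{q-1}\int_{1/2}^\infty|\Theta'|\,W ,$$
which is $O(N^{q-1})$ by Lemma 3(c).

(c) The $L^1$ norm of the kernel is at most $\delta N^{q-1}\|\gamma*\psi'\|_{L^1}$. This is finite because $\gamma*\psi'$ vanishes on $[0,1]$ and equals $\gamma'-\Theta'$ afterwards.

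(d) On each sampling interval, $|(1-\Lambda)Jg|$ is at most $T$ times the maximum of $|\psi_N'*g|$. Further, $\int|\psi_N'|W_N=O(1/N)$, and $W_N$ changes by a factor of at most $W(T/N)$ on that interval. ∎

## 3 Fractional-Order Chua's System

The controlled system of [3] is
$$\begin{aligned}
\dot x_1&=\alpha\,{}_0D_t^{1-q}\big(x_2-x_1-f(x_1)\big)+u_1,\\
\dot x_2&=x_1-x_2+x_3+u_2,\\
\dot x_3&=-\beta x_2+u_3,
\end{aligned}\tag{2}$$
where $f(x)=bx+\frac12(a-b)(|x+1|-|x-1|)$. We assume $\alpha,\beta>0$ and $a<-1$, as in the usual double-scroll regime. An input is *held* if it is constant on each interval $[kT,(k+1)T)$, where $T$ is the sampling period.

Put
$$h(x)=x+f(x),\qquad g=x_2-h(x_1),\qquad y=\alpha I^qg,\qquad v(t)=x_1(0)+\int_0^tu_1 .$$
The first equation of (2) is understood in its integrated form
$$x_1=v+y. \tag{3}$$
The function $h$ has Lipschitz constant $\lambda=\max(|1+a|,|1+b|)$. So (2) is a Volterra system with a globally Lipschitz nonlinearity, and it has a unique continuous solution for every held input.

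Suppose now that $u_2=u_3=0$. Let $\sigma$ solve $\ddot\sigma+\dot\sigma+\beta\sigma=0$ with $\sigma(0)=0$, $\dot\sigma(0)=1$, and let $p=\dot\sigma$. Then
$$x_2=p*x_1+\xi,\qquad x_3=-\beta\,\sigma*x_1+\tilde\xi, \tag{4}$$
where $\xi$ and $\tilde\xi$ depend linearly on $(x_2(0),x_3(0))$. The functions $\sigma,p,\xi,\tilde\xi$ decrease exponentially.

Let $\varphi(x)=h(x)-(1+a)x$, which vanishes for $|x|\le1$. Then
$$g=Lx_1+\xi-\varphi(x_1),\qquad Lx_1=p*x_1-(1+a)x_1 . \tag{5}$$
The transfer function of $L$ is
$$\hat L(s)=-(1+a)\,\frac{s^2+\frac{a}{1+a}s+\beta}{s^2+s+\beta}.$$
Its zeros lie in the open left half-plane because $a<-1$. Hence $L^{-1}$ is a multiple of the identity plus a convolution with an exponentially decreasing kernel.

## 4 Feedback Control of Chaos

### 4.1 The Controller and the Main Result

We take $u_2=u_3=0$ and $u_1(t)=u_k$ on $[kT,(k+1)T)$, where
$$u_{k+1}=-u_k+\frac{r_{k+2}-x_1(kT)}{T},\qquad u_0=0 . \tag{6}$$
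This is the controller structure of [2, 3] with an added reference sequence $r_k$, where $r_0=r_1=0$. The reference will be computed from the model and the first sample $x(0)$.

The condition on the sampling period is
$$\kappa\ell<1,\qquad \kappa=\frac{2\alpha(2T)^q}{\Gamma(1+q)},\qquad \ell=\|p\|_{L^1}+\lambda . \tag{7}$$

**Theorem.** *Let $w$ be a rate.*

*(i) Suppose $\mathcal I(w)=\infty$. For every $T>0$ and all held inputs $u_1,u_2,u_3$, the only solution of (2) with $|x(t)|=O(e^{-w(t)})$ is $x\equiv0$.*

*(ii) Suppose $\mathcal I(w)<\infty$ and (7) holds. For every $R>0$ there is a constant $C_R$ with the following property. If $|x(0)|\le R$, the reference (13) below gives*
$$|x(t)|+|u_1(t)|\le C_R\,|x(0)|\,e^{-w(t)},\qquad t\ge0,$$
*and $x(t)\to0$. With $R=\max(1,\lceil|x(0)|\rceil)$ we obtain a single controller that makes the origin globally asymptotically stable.*

*(iii) Let the controller of (ii) be applied to a plant (2) with other parameters, or let its reference be computed from a wrong initial state. If the true plant satisfies (7), then $|x(t)|+|u_1(t)|=O(t^{q-2})$, where $q$ is the true order.*

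Thus, under (7), the decay $\exp(-t^\theta)$ is attainable exactly for $\theta<1/2$. The decay $\exp(-\sqrt t/\log^mt)$ is attainable exactly for $m>1$. The threshold does not depend on $q$, on $T$ or on the circuit parameters.

### 4.2 The Limit Imposed by the Hold

**Lemma 5.** *Let $x$ be a rapidly decreasing solution of (2) with held inputs. Then all moments of $g$ vanish. If $g\equiv0$, then $x\equiv0$.*

*Proof.* The function $v$ is affine on each sampling interval. By (3), the second difference
$$d_k=y(kT)-2y(kT+T/2)+y(kT+T)$$
equals the same second difference of $x_1$. So $d_k$ is rapidly decreasing in $k$.

Suppose $\mu_n$ is the first nonzero moment of $g$. Lemma 1 with $n+3$ terms gives
$$y(t)=\frac{\alpha}{\Gamma(q)}\sum_{j=n}^{n+2}c_j\mu_jt^{q-1-j}+O(t^{q-4-n}).$$
It follows that
$$d_k=\frac{\alpha c_n\mu_nT^2}{4\Gamma(q)}(n+1-q)(n+2-q)(kT)^{q-3-n}+O(k^{q-4-n}).$$
The leading coefficient is not zero, which is a contradiction.

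Now let $g\equiv0$. Then $x_1=v$ and $x_2=h(v)$ are piecewise affine. On each piece, $x_3=\dot x_2-x_1+x_2-u_2$ is affine, so $\beta x_2=u_3-\dot x_3$ is constant. As $x_2$ is continuous and tends to zero, $x_2\equiv0$.

Hence $h(x_1)\equiv0$. The origin is an isolated zero of $h$, and $x_1$ is continuous and tends to zero, so $x_1\equiv0$. Finally, $x_3=-u_2$ is piecewise constant, continuous and tends to zero, so $x_3\equiv0$. ∎

*Proof of (i).* By Lemma 2, $x$ is rapidly decreasing. By Lemma 5, all moments of $g$ vanish. Since $|g|\le Ce^{-w}$, Lemma 2 gives $g\equiv0$, and Lemma 5 gives $x\equiv0$. ∎

### 4.3 Stability of the Feedback Loop

From (3) and (6) we have $v(0)=v(T)=x_1(0)$ and
$$v((k+2)T)=v(kT)+T(u_k+u_{k+1})=r_{k+2}-y(kT).$$
Let $r(t)$ be the piecewise linear function with $r(kT)=r_k$. Let $\chi$ equal $1$ on $[0,T]$, decrease linearly to $0$ on $[T,2T]$, and vanish afterwards. The closed loop then satisfies
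$$x_1=x_1(0)\chi+r+K\big(p*x_1+\xi-h(x_1)\big), \tag{8}$$
where
$$Kg(t)=\alpha\big[I^qg(t)-(\Lambda I^qg)(t-2T)\big].$$

For $t=(k+\theta)T$ with $0\le\theta<1$,
$$Kg(t)=\alpha\big[(1-\theta)\Delta_{(2+\theta)T}+\theta\Delta_{(1+\theta)T}\big]I^qg(t).$$
The weighted mean of the two delays is $2T$, and $\kappa_\delta$ is concave in $\delta$. So Lemma 4 gives
$$\begin{gathered}\|K\|_\infty\le\kappa,\qquad \|K\|_{\omega_N}\le\kappa+o(1),\\ \|K(1-J)\|_{W_N}\le\kappa+o(1),\qquad \|KJ\|_\infty=O(N^{q-1}).\end{gathered} \tag{9}$$
The operator $K$ is causal. Under (7), the right side of (8) is a contraction in the supremum norm on each interval $[0,t]$. Thus (8) has only one continuous solution.

The control is recovered from
$$Tu_k=(\Delta_Tx_1-\alpha\Delta_TI^qg)((k+1)T). \tag{10}$$

**Lemma 6.** *Assume (7) and $|r(t)|\le\rho(1+t)^{q-2}$. Then*
$$|x(t)|+|u_1(t)|\le C(|x(0)|+\rho)(1+t)^{q-2}.$$

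*Proof.* Take the norm $\|\cdot\|_{\omega_N}$ over $[0,t]$ in (8). By (9),
$$\|x_1\|\le C_N(|x(0)|+\rho)+(\kappa+o(1))(\ell+o(1))\|x_1\| .$$
Fix $N$ so large that the last coefficient is less than one, and let $t\to\infty$. This bounds $x_1$. The bounds for $x_2,x_3$ follow from (4), and the bound for $u_1$ from (10) and Lemma 4(a). ∎

### 4.4 Cancellation of the Memory

*Proof of (ii).* Let $|x(0)|\le R$, and take $W$ and $\psi$ from Lemma 3. Until $N$ is fixed in Step 3, the constants $C_R$ do not depend on $N$.

*Step 1: the trajectory without a reference.* Let $x^\circ$ be the solution with $r=0$. By Lemma 6 there is a time $t_R$ such that $|x_1^\circ(t)|\le1/2$ for $t\ge t_R$. So $\varphi(x_1^\circ)$ vanishes after $t_R$. Put
$$\zeta=L^{-1}\big(\xi-\varphi(x_1^\circ)\big),\qquad \eta^\circ=x_1^\circ+\zeta .$$
Then $|\zeta(t)|\le C_R|x(0)|e^{-\varepsilon t}$, where $\varepsilon>0$ depends only on the plant. By Lemma 6, $\eta^\circ$ is bounded and $\|\eta^\circ\|_{L^1}\le C_R|x(0)|$. Equations (5) and (8) give
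$$\eta^\circ=x_1(0)\chi+\zeta+KL\eta^\circ . \tag{11}$$

*Step 2: the reference.* Consider the linear equation
$$\eta=x_1(0)\chi+\zeta+KL(1-J)\eta+(1-\Lambda)J\eta . \tag{12}$$
The convolutions $L$ and $J$ commute, and $\|L\|_{W_N}\le\ell+o(1)$. By (9) and Lemma 4(d), the operator on the right has norm at most $\kappa\ell+o(1)$ in $\|\cdot\|_{W_N}$. So for large $N$ there is a unique solution with finite norm, and $\|\eta\|_{W_N}\le C_R|x(0)|$. Define
$$r_k=-(J\eta)(kT),\qquad\text{that is,}\qquad r=-\Lambda J\eta . \tag{13}$$
Because $J$ has dead time $N>T$, equation (12) is causal and $r_0=r_1=0$.

Put $\tilde x=(1-J)\eta-\zeta$. Then $L(1-J)\eta=L\tilde x+\xi-\varphi(x_1^\circ)$, and (12) becomes
$$\tilde x=x_1(0)\chi+r+K\big(L\tilde x+\xi-\varphi(x_1^\circ)\big). \tag{14}$$

*Step 3: $\tilde x$ is the true trajectory.* Subtracting (11) from (12) gives
$$\eta-\eta^\circ=KL(\eta-\eta^\circ)-KJL\eta+(1-\Lambda)J\eta .$$
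The last two terms vanish on $[0,N-T]$. Since $KL$ is a causal contraction, $\eta=\eta^\circ$ there, and hence $\tilde x=x_1^\circ$ there.

On the whole half-line, (9) and Lemma 4(d) give
$$\|\eta-\eta^\circ\|_\infty\le C_R|x(0)|N^{q-1}.$$
Also $\|J\|_\infty\le\|\psi\|_{L^1}$ and $\|J\eta^\circ\|_\infty\le\|\psi\|_\infty\|\eta^\circ\|_{L^1}/N$. Since $\tilde x-x_1^\circ=(1-J)(\eta-\eta^\circ)-J\eta^\circ$, we obtain
$$\|\tilde x-x_1^\circ\|_\infty\le C_R|x(0)|N^{q-1}.$$

Fix $N=N(R)$ so large that $C_RRN^{q-1}\le1/2$ and $N-T\ge t_R$. Then $\varphi(\tilde x)=\varphi(x_1^\circ)$ for all $t$. Indeed, the arguments agree up to time $N-T$, and afterwards both lie in $[-1,1]$. By (5), equation (14) now says that $\tilde x$ solves (8). Uniqueness gives $x_1=\tilde x$.

*Step 4: the decay.* We have shown that
$$x_1=(1-J)\eta-\zeta,\qquad g=(1-J)L\eta .$$
Hence $\|x_1\|_{W_N}\le C_R|x(0)|$. The same bound holds for $x_2,x_3$ by (4), and for $u_1$ by (10) and Lemma 4(b). Since $W_N\to\infty$, the solution tends to zero, and Lemma 3(a) gives the stated estimate. ∎

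*Proof of (iii).* The reference (13) is $O(1/W_N)$, so it is rapidly decreasing. Apply Lemma 6 to the true plant. ∎

### 4.5 Controllers without a Reference

The controller of [3] is $u_{k+1}=0.8u_k-3.3x_1(kT)$. No choice of its two gains can replace the reference (13).

**Proposition.** *Let $T>0$, $u_2=u_3=0$ and $u_{k+1}=A_1u_k+A_2x_1(kT)$ with real $A_1,A_2$. Then no nonzero solution of (2) is rapidly decreasing.*

*Proof.* Let $x$ be rapidly decreasing. Then $y$ is bounded, and so is $u_k$ by (10). Denote Laplace transforms by hats. By Lemma 5, $\hat y(s)=\alpha s^{-q}\hat g(s)=O(s^n)$ as $s\downarrow0$, for every $n$.

We first check that $x_1$ has locally bounded variation. Put $V_\delta=\int_0^\infty e^{-Mt}|\Delta_\delta x_1|\,dt$. The functions $v$ and $x_2$ are Lipschitz on $[0,\infty)$, so (3) gives $V_\delta\le C\delta+\alpha\lambda M^{-q}V_\delta$ for $\delta\le1$. For large $M$ this yields $V_\delta=O(\delta)$, as required.

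Thus $\varphi(x_1)$ has compact support and bounded variation. So the transform of $d=\xi-\varphi(x_1)$ is analytic and $O(1/|s|)$ in a strip around the imaginary axis.

Put $z=e^{sT}$ and $U=\sum_ku_kz^{-k}$. Equations (3) and (5) give
$$(s^q-\alpha\hat L)\,\hat y=\alpha(\hat L\hat v+\hat d),\qquad \hat v=\frac{x_1(0)}s+\frac{1-z^{-1}}{s^2}\,U . \tag{15}$$
Below, each $F_j$ is a function meromorphic near $s=0$. Solving (15) for $U$ gives
$$U=F_1(s^q-\alpha\hat L)\,\hat y+F_2,\qquad F_1\not\equiv0 .$$

By (15), $\hat y(s+2\pi in/T)=O(|n|^{-1-q})$. So Poisson's formula applies for $s>0$:
$$\sum_ky(kT)z^{-k}=\frac1T\sum_{n\in\mathbb Z}\hat y(s+2\pi in/T).$$
The quantities $z$ and $U$ are the same at all these points. By (15), each term with $n\ne0$ is an affine function of $U$ with coefficients meromorphic near $s=0$. These coefficients are $O(|n|^{-1-q})$, uniformly near $s=0$, so their sums are also meromorphic. In addition, $\sum_kv(kT)z^{-k}=(zx_1(0)+TU)/(z-1)$. The control law therefore takes the form
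$$F_3U=A_2\hat y/T+F_4,$$
where $F_3=z-A_1$ if $A_2=0$.

Eliminating $U$, we find for small $s>0$
$$\big[F_1F_3(s^q-\alpha\hat L)-A_2/T\big]\,\hat y=F_4-F_2F_3 .$$
The left side is $O(s^n)$ for every $n$, so the meromorphic right side is zero. The bracket is not identically zero, because $s^q$ is not meromorphic at $0$ and because $F_3$ and $A_2$ do not both vanish. Hence $\hat y\equiv0$ and $g\equiv0$. Lemma 5 gives $x\equiv0$. ∎

## 5 Illustrative Example

We take the parameters of [3], with sampling at 100 Hz:
$$\alpha=10,\quad\beta=\frac{100}7,\quad q=0.9,\quad a=-1.27,\quad b=-0.68,\quad T=0.01 .$$
Here $\lambda=0.32$, and $\sigma(t)=e^{-t/2}\sin(\Omega t)/\Omega$ with $\Omega=\sqrt{\beta-1/4}$.

The norm $\|p\|_{L^1}$ is the total variation of $\sigma$. The first maximum of $\sigma$ is at $t_*=\arctan(2\Omega)/\Omega$ and equals $e^{-t_*/2}/\sqrt\beta<0.219$. Successive extrema decrease in modulus by the factor $e^{-\pi/(2\Omega)}<0.6576$. Therefore
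$$\|p\|_{L^1}<\frac{2\cdot0.219}{1-0.6576}<1.28,\qquad \ell<1.6 .$$
Further, $(0.02)^{0.9}<0.0296$ and $\Gamma(1.9)>0.961$, so $\kappa<0.62$. Thus $\kappa\ell<0.992$, and (7) holds.

The controller (6) becomes
$$u_{k+1}=-u_k-100\,x_1(kT)+100\,r_{k+2}.$$
With $r=0$, every trajectory tends to the origin as $O(t^{-1.1})$. With the reference (13) for any chosen $\theta<1/2$, every trajectory is $O(\exp(-t^\theta))$. No held inputs, at this or any other sampling period, make a nonzero trajectory $O(\exp(-\sqrt t))$.

## 6 Conclusion

We have proved that the fractional-order Chua's system can be globally stabilized by sampled data, and we have found exactly which decay rates are attainable. Exponential stabilization is impossible however fast the sampling is, but every stretched exponential with exponent below $1/2$ can be reached.

The limit is caused by the memory and the hold together. For $q=1$ the operator $K$ has finite memory, and the proof of Lemma 6 with an exponential weight gives exponential decay when $r=0$. For $q<1$ without a hold, we can choose a Lipschitz function $x_1$ that brings all three variables to zero in finite time, and then define $u_1$ by (2).

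The fast rate needs the exact model and initial state, although convergence does not. The time scale $N$ and the constant $C_R$ have not been optimized. Condition (7) is only sufficient, and global attainability for longer sampling periods is left open.
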